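# The Whitehead group of a finite 2-group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit presentation of $SK_1(\mathbb ZG)$, the torsion subgroup of the Whitehead group, for every finite 2-group $G$. A general formula was known for $p$-groups only when $p$ is odd. We deduce that $SK_1(\mathbb ZG)\to SK_1(\mathbb Z_2G)$ need not split. We also determine $K_2^c(\mathbb Z_pG)$, up to extension, for every finite $p$-group. The starting point is the filtration of the free loop space of $BG$ by element order, which Moselle used to study modular group algebras.

## 1. Introduction

### 1.1. Previous results

For a finite group $G$, the group $\mathrm{Wh}(G)$ is finitely generated. Bass found its rank, and Wall showed that its torsion subgroup is $SK_1(\mathbb ZG)$ [O1, Theorems 2.6, 7.4]. For a $p$-group there is an extension

$$0\to Cl_1(\mathbb ZG)\to SK_1(\mathbb ZG)\to SK_1(\mathbb Z_pG)\to0.\tag{1}$$

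The best general results are the following.

* Oliver proved that $SK_1(\mathbb Z_pG)\cong H_2(G)/\langle g\wedge h: gh=hg\rangle$ for all $p$ [O1, Chapter 8].
* For **odd** $p$, Oliver presented $Cl_1(\mathbb ZG)$ by the relations $\det(g\mid V^h)$ [O1, Theorem 9.5] and showed that (1) splits. Bouc and Romero [BR] made this formula combinatorial, again for odd $p$.
* For **abelian** $G$, Alperin, Dennis, Oliver and Stein described $SK_1(\mathbb ZG)$ [ADOS]. Oliver described $K_2^c(\mathbb Z_pG)=\lim_n K_2(\mathbb Z/p^n[G])$ in terms of cyclic homology [O2]; see also [Z].

For nonabelian 2-groups, $SK_1(\mathbb ZG)$ was known for special families. Its general description, the splitting of (1) at $p=2$, and the description of $K_2^c(\mathbb Z_pG)$ for nonabelian $G$ were left open in [O1]. I know of no later solution. Chapter 9 of [O1] contains conjectures about these groups. The formulas below are derived independently, and I do not claim that they agree term by term with the conjectured ones.

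### 1.2. New results

Let $G$ be a finite 2-group. Fix one irreducible complex representation $V$ in each Galois conjugacy class. Call $V$ *real*, *complex* or *quaternionic* if its Frobenius–Schur indicator is $1$, $0$ or $-1$. Let $\mu_V$ be the group of roots of unity in its character field. Let $\mathcal V$ consist of the complex $V$, the trivial character, and a basis of $\mathrm{Hom}(G,\pm1)$.

Roquette's theorem [B, Theorem 9.4.1] gives, for each $V$, a subgroup $H\le G$ and a surjection $f:H\to R$ with these properties:

* $R$ is cyclic, dihedral, semidihedral or generalized quaternion;
* $V$ is induced from a faithful irreducible representation $V_R$ of $R$;
* induction preserves the endomorphism algebra of the associated simple rational module.

Fix any such data. Write $(f_i:H_i\to Q_i)_{i\in I}$ for the data of the quaternionic $V$. Each $Q_i$ is generalized quaternion, so $H_2(Q_i)=0$, $H_3(Q_i)\cong\mathbb Z/|Q_i|$, and all abelian subgroups of $Q_i$ are cyclic.

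**The group $\mathcal H(G)$.** Transfer to $H_i$ followed by $f_i$ defines a chain map $\tau:C_*(BG)\to\bigoplus_i C_*(BQ_i)$. Write $H_*(\tau)$ for the homology of its mapping cone. Let $\mathcal H(G)$ be the quotient of $H_3(\tau)$ by the image of $\bigoplus_i2H_3(Q_i)$. There is an exact sequence

$$H_3(G)\to\mathbb F_2^I\to\mathcal H(G)\to H_2(G)\to0.\tag{2}$$

A commuting pair $g,h$ defines a torus in $BG$. Its preimage in $BH_i$ is a union of tori. Each of these maps to $BQ_i$ through $BZ$ for a cyclic $Z\le Q_i$, and bounds in $BZ$. The bounding chains give a lift $t(g,h)\in\mathcal H(G)$ of $g\wedge h$. It is independent of choices because $H_3(Z)$ maps into $2H_3(Q_i)$. Put $t(-1,h)=0$.

**Orbit pairs.** Let $H\le G$ and $f:H\to R$. For $h\in G$ and $x\in C_G(h)\cup\{-1\}$, define a list of pairs $(x_k,h_k)\in(\{\pm1\}\times R)\times R$ as follows.

If $x=g\in C_G(h)$, there is one pair for each $\langle g,h\rangle$-orbit on $G/H$. Suppose the orbit of $yH$ consists of $l$ orbits of $h$, each of length $m$. Choose $e$ with $g^lh^eyH=yH$, and put

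$$x_k=(-1)^{l-1}f(y^{-1}g^lh^ey),\qquad h_k=f(y^{-1}h^my).$$

If $x=-1$, there is one pair $(-1,h_k)$ for each $h$-orbit, with $h_k$ as above.

**Correction terms.** For a generalized quaternion group $Q$, define $w:Q\to\mathbb F_2$ by $w(g)=1$ exactly when $g$ has order $|Q|/2$. Put

$$\rho\big((-1)^\epsilon g,h\big)=w(g)\big([h\ne1]+w(h)\big)+\epsilon\,w(h)\in\mathbb F_2,$$

where $[h\neq1]$ is $1$ if $h\ne1$ and $0$ otherwise. Let $\rho_i(x,h)=\sum_k\rho(x_k,h_k)$, summed over the orbit pairs for $f_i$.

**Theorem A.** *For every finite 2-group $G$, the group $SK_1(\mathbb ZG)$ is isomorphic to the quotient of*

$$M(G)=\bigoplus_{V\in\mathcal V}\mu_V\ \oplus\ \mathcal H(G)$$

*by the elements*

$$\Psi(x,h)=\Big(\big(\det(x\mid V^h)\big)_V,\ \ t(x,h)+(\rho_i(x,h))_{i}\Big),\qquad h\in G,\ x\in C_G(h)\cup\{-1\}.$$

*The subgroup $Cl_1(\mathbb ZG)$ is the image of $\bigoplus_{V\text{ complex}}\mu_V\oplus\mathbb F_2^I$.*

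If $G$ has no quaternionic representation, then $\mathcal H(G)=H_2(G)$ and the last coordinate of $\Psi(g,h)$ is just $g\wedge h$. For example, $M(C_4\times C_4)=\{\pm1\}^3\oplus(\mathbb Z/4)^7$. The sum of the last seven coordinates mod 2 kills every relation. This detects the known nonzero element of $SK_1(\mathbb Z[C_4\times C_4])$.

**Theorem B.** *There is a finite 2-group for which (1) does not split.*

For the last result, $p$ is any prime and stable homotopy groups are $p$-completed. Let $\mathbb T$ be the circle. The circle transfer followed by evaluation of loops gives

$$\omega:\pi^s_{n-1}\big((LBG_{h\mathbb T})_+\big)\to\pi_n^s(BG_+).$$

Let $T(G)$ be its cokernel for $n=3$. Recall that $HC_1(\mathbb Z_pG)=\bigoplus_{[h]}C_G(h)^{ab}/\langle h\rangle$.

**Theorem C.** *Let $G$ be a finite $p$-group. The map $\pi_2^s(BG_+)\to K_2^c(\mathbb Z_pG)$ is injective, and its cokernel $\mathrm{Wh}_2(\mathbb Z_pG)$ lies in a natural exact sequence*

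$$0\to T(G)\to \mathrm{Wh}_2(\mathbb Z_pG)\to HC_1(\mathbb Z_pG)\xrightarrow{\omega}\tilde\pi_2^s(BG)\to SK_1(\mathbb Z_pG)\to0 .$$

*For odd $p$, we have $\tilde\pi_2^s(BG)=H_2(G)$ and $T(G)=\operatorname{coker}(HC_2(\mathbb Z_pG)\to H_3(G))$. For all $p$,*

$$|K_2^c(\mathbb Z_pG)|=|K_2^c(\mathbb Z_p)|\cdot|HC_1(\mathbb Z_pG)|\cdot|SK_1(\mathbb Z_pG)|\cdot|T(G)|.$$

### 1.3. Method

Moselle [M, §2] filters $LBG$ by element order. The Frobenius lowers this filtration, so on the positive graded pieces $TC$ is given by circle orbits. He then computes by assembling from cyclic subgroups. Related arguments appear in [HN, §1.4] and [LRRV].

We use the filtration over $\mathbb S$ and $\mathbb Z$, where it yields a logarithm in every degree. All relations in $SK_1(\mathbb ZG)$ then come from commuting pairs, and can be evaluated on cyclic subquotients. The remaining difficulty at 2 is that $H_3(G)$ contributes to the norm residue symbol at quaternionic representations (Lemma 5.2). This contribution causes the failure of splitting.

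## 2. The logarithm

In Sections 2 and 3, $G$ is a finite $p$-group. All spectra are $p$-completed. Put

$$B=\Sigma^\infty_+BG,\qquad L=\Sigma^\infty_+LBG,\qquad X=TC(\mathbb S[G]),\qquad \pi_n^s(G)=\pi_nB.$$

We write $\pi_1^s(G)=G^{ab}\oplus\langle\eta\rangle$ additively. The class $\eta$ is zero for odd $p$, and for $p=2$ it corresponds to the sign $-1$.

The group $\pi_0L_{h\mathbb T}$ is the free $\mathbb Z_p$-module on the conjugacy classes $[h]$, and

$$\Lambda(G):=\pi_1L_{h\mathbb T}=\bigoplus_{[h]}\pi_1^s(C_G(h))/\langle h\rangle .$$

Write $x\otimes h$ for the class of $x$ in the summand of $h$.

We use these standard facts of stable homotopy theory.

* **(S1)** The sequence $0\to\pi_1^s(G)/2\xrightarrow{\eta}\pi_2^s(G)\to H_2(G)\to0$ is exact, and $\pi_3^s(G)\to H_3(G)$ is onto.
* **(S2)** $\tilde\pi_3^s(BC_2)\cong\mathbb Z/8$.
* **(S3)** The circle transfer $\Sigma\mathbb S_{h\mathbb T}\to\mathbb S$ is $\eta$ on the bottom cell and is onto on $\pi_3$.

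We use these results on trace methods.

* **(T1)** [BHM; NS, §IV.3] Naturally in the space $BG$, the spectrum $X$ is the pullback of
$$\Sigma L_{h\mathbb T}\xrightarrow{\ \mathrm{trf}\ }L\xleftarrow{\ 1-\Phi\ }L,$$
where $\Phi$ takes a loop to its $p$-th power. The same holds for monoids, using the cyclic bar construction, and for bounded below spectra with a Frobenius lift.
* **(T2)** [DGM] The cofibre of $K\to TC$ is the same for $\mathbb S[G]$ and $\mathbb ZG$. The fibre of $TC(\mathbb S[G])\to TC(\mathbb ZG)$ is $(2p-2)$-connective, also when $G$ is a monoid.
* **(T3)** [HM, Theorem C] The map $K(\mathbb Z_pG)\to TC(\mathbb Z_pG)\simeq TC(\mathbb ZG)$ is an isomorphism on $\pi_n$ for $n\ge0$, and $\pi_2$ is $K_2^c(\mathbb Z_pG)$.

Let $\Gamma:X\to\Sigma L_{h\mathbb T}$ be the projection in (T1). Let $W$ be the cofibre of the natural map $\iota:B\to K(\mathbb S[G])\to X$. The map $\iota$ is split by $X\to L\xrightarrow{\mathrm{ev}}B$. Put $S=\Sigma^{-1}B$.

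**Proposition 2.1.** *There is a natural cofibre sequence*

$$S\to W\xrightarrow{\ \Gamma\ }\Sigma L_{h\mathbb T}\xrightarrow{\ \omega\ }B,\qquad \omega=\mathrm{ev}\circ\mathrm{trf}.$$

*The first map is induced by $\zeta\cdot\iota$ for a fixed $\zeta\in\pi_{-1}TC(\mathbb S)$.*

*Proof.* Following [M], let $L_j\subset L$ be the summand indexed by elements of order at most $p^j$. Then $\Phi$ carries $L_j$ into $L_{j-1}$ for $j>0$, and is the identity on $L_0=B$. So $1-\Phi$ is invertible on $L/L_0$, and

$$\mathrm{fib}(\Gamma)=\mathrm{fib}(1-\Phi)\simeq B\otimes(\mathbb S\oplus\mathbb S^{-1}).$$

This equivalence is the assembly map from the trivial group. Since $\pi_0\Sigma\mathbb S_{h\mathbb T}=0$, we can choose the summand $\mathbb S$ to map by the unit to $TC(\mathbb S)$. The other summand defines $\zeta$. Now divide by $B\otimes\mathbb S$. The connecting map is $\mathrm{ev}\circ\mathrm{trf}$ because $\mathrm{ev}$ is a $\Phi$-equivariant retraction onto $L_0$. ∎

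If $A\le G$ is central, then $BA$ acts on $BG$. Hence $\pi_*^s(A)$ acts compatibly on all these homotopy groups. We have $x\cdot[h]=x\otimes h$. For a unit $u$, the product $x\cdot u$ maps to the Steinberg symbol $\{x,u\}$. We suppress universal signs, which can be absorbed into the identifications made below.

By (S3), $\omega[h]=h+\eta$. Naturality for abelian subgroups gives

$$\omega(x\otimes h)=x\cdot(h+\eta).\tag{3}$$

In particular $h\cdot h=h\eta$, since $h\otimes h=0$.

**Lemma 2.2.** *On $\pi_1X=K_1(\mathbb Z_pG)^\wedge_p$, the map $\Gamma$ is the Oliver–Taylor logarithm $(1-\Phi/p)\log$.*

*Proof.* Apply (T1) to the monoid $\{1,t,t^2,\dots\}$. An element $u\in1+pt\mathbb Z_p[t]$ is a unit in the $p$-completion of $\mathbb Z[t]$, so it defines a class in $\pi_1TC(\mathbb S[t])$.

In homology, the transfer is the differential $d$, the image of $u$ is $d\log u$, and $\Phi(t^nd\log t)=t^{pn}d\log t$. Therefore

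$$d\Gamma(u)=(1-\Phi)\,d\log u=d\big(\log u(t)-\tfrac1p\log u(t^p)\big).$$

The weight zero summand splits off compatibly with the Frobenius lift, by $t\mapsto0$. So the constant term of $\Gamma(u)$ is $\Gamma(u(0))=0$. This proves the formula for $u$.

The images of these units under the maps $t\mapsto g$ span $K_1(\mathbb Z_pG)\otimes\mathbb Q$, which $\log$ identifies with the $\mathbb Q_p$-vector space on the conjugacy classes. The target of $\Gamma$ is torsion-free, so the lemma follows. ∎

**Bisets.** By a *biset* from $G$ to $R$ we mean a finite sum of operations "restrict to $H\le G$, then induce along $f:H\to R$". Bisets form a semiadditive $(2,1)$-category whose objects are finite lists of $p$-groups. They act on finite free $G$-sets and on perfect modules, compatibly with linearization.

Since $B$ is the $K$-theory of finite free $G$-sets, the maps $B\to K(\mathbb S[G])\to X$ are natural for bisets. So is multiplication by elements of $TC(\mathbb S)$, and hence so is $S\to W$. We give $\Sigma L_{h\mathbb T}=W/S$ the resulting action of bisets. Homomorphisms act in the usual way, but restrictions do not act by the covering transfers of loop spaces.

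**Lemma 2.3.** *The biset given by $f:H\to R$ sends $x\otimes h$ to $\sum_kx_k\otimes h_k$, summed over the orbit pairs.*

*Proof.* First let $Z=\langle h\rangle$ and let $Z'$ have index $p$. Restriction on $K_1$ is the norm, so Lemma 2.2 gives

$$\mathrm{res}\circ(1-\Phi/p)=(1-\Phi/p)\circ\mathrm{Tr}\quad\text{on }\mathbb Q_pZ.$$

On $\mathbb Q_pZ'$ we have $\mathrm{Tr}=p$ and $1-\Phi/p$ is invertible, so $\mathrm{res}=p$ there. As $\mathrm{Tr}(h)=0$, we get $\mathrm{res}[h]=\frac1p\mathrm{res}[h^p]=[h^p]$. By iteration, restriction to the subgroup of index $m$ sends $[h]$ to $[h^m]$. This is Oliver and Taylor's modified restriction. The double coset formula now proves the case $x=\eta$.

An automorphism of a biset defines an operator $\pi_0\to\pi_1$. This operator depends only on the class of the automorphism in $K_1$ of the groupoid of bisets. The element $g\otimes h$ is obtained from $[h]$ by the automorphism $g$ of the inclusion $\langle h\rangle\to G$.

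Compose this inclusion with the given biset. The summands of the composite are indexed by the $h$-orbits in $G/H$, and $g$ permutes them. A cycle of length $l$ contributes $(l-1)\eta$ plus the automorphism $g^l$ of one summand. Write $g^l=(g^lh^e)h^{-e}$. The factor $h^{-e}$ contributes zero because $h\otimes h=0$. The other factor acts through $f(y^{-1}g^lh^ey)\in R$. The summand sends $[h]$ to $[h_k]$, so the cycle contributes $x_k\otimes h_k$. ∎

## 3. Proof of Theorem C

Let $J=\mathrm{fib}(\mathbb S\to THH(\mathbb Z))$. By (T2) and (T3), $K_2^c(\mathbb Z_pG)=\pi_2X/N$, where $N$ is the image of $\pi_2TC(J\otimes L)$. For odd $p$ we have $N=0$ and $\Lambda(G)=HC_1(\mathbb Z_pG)$.

For $p=2$ we claim that $\Gamma$ is injective on $N$ and that

$$\Lambda(G)=\Gamma(N)\oplus\langle\eta\otimes1\rangle\oplus HC_1(\mathbb Z_2G).\tag{4}$$

The spectrum $J$ is 1-connective with $\pi_1J=\langle\eta\rangle$. For $j>0$ the Frobenius lift on $L_j/L_{j-1}$ is null. As in [M, §2.3], it follows that

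$$TC(J\otimes L_j/L_{j-1})\simeq\Sigma(J\otimes L_j/L_{j-1})_{h\mathbb T}.$$

This spectrum is 2-connective. Under $\Gamma$, its $\pi_2$ maps isomorphically onto the span of the classes $\eta\otimes h$ with $h$ of order $2^j$.

The bottom piece is $TC(J\otimes L_0)\simeq TC(J)\otimes B$ [CMM, Theorem 2.7]. It is 2-connective, and its $\pi_2$ comes from the trivial group. By Proposition 2.1 and (S3), $\pi_2TC(\mathbb S)=\langle\eta^2\rangle$. The class $\eta^2=\{-1,-1\}$ is nonzero in $K_2^c(\mathbb Z_2)$, so the bottom piece contributes nothing to $N$.

If $G$ has $k$ conjugacy classes, we conclude that $|N|\le2^{k-1}$. By induction on $j$, the group $N$ surjects onto $\Lambda(G)/(HC_1+\langle\eta\otimes1\rangle)\cong\mathbb F_2^{k-1}$. This proves the claim.

Since $\iota$ is split and $\Gamma\iota=0$, the group $\pi_2^s(G)$ injects into $\pi_2X/N$, with quotient $\pi_2W/N$. Proposition 2.1 gives

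$$0\to T(G)\to\pi_2W\to\Lambda(G)\xrightarrow{\omega}\pi_2^s(G).$$

Divide by $N$ and use (4) to cancel $\eta\otimes1\mapsto\eta^2$. By (3) and (S1), the cokernel of $\omega$ is $H_2(G)/\langle g\wedge h\rangle\cong SK_1(\mathbb Z_pG)$. This gives the exact sequence and the order formula.

For odd $p$, the Hurewicz maps $\pi_2L_{h\mathbb T}\to HC_2(\mathbb Z_pG)$ and $\pi_3^s(G)/\pi_3^s(1)\to H_3(G)$ are isomorphisms. With (S3), this identifies $T(G)$. ∎

## 4. A first presentation of $SK_1(\mathbb ZG)$

From now on $p=2$. Put

$$Y=\mathrm{cofib}(K(\mathbb S[G])\to X),\qquad \mathcal C(G)=\pi_2Y,\qquad E=\mathrm{fib}(S\to Y).$$

All three are natural for bisets. Let $c:\pi_2W\to\mathcal C(G)$ be the induced map. Write $\mathbb QG=\prod_VA_V$ and $\hat A_V=\mathbb Q_2\otimes A_V$. The centre of $A_V$ lies in $\mathbb Q(\mu_{2^\infty})$, so it is totally ramified at 2.

**Lemma 4.1.** *There is a surjection $\pi_2K(\mathbb Q_2G)\to\mathcal C(G)$, natural for bisets, whose kernel is the sum of the real summands. Thus*

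$$\mathcal C(G)=\bigoplus_{V\text{ not real}}\mathcal C_V,\qquad \mathcal C_V=\pi_2K(\hat A_V)\cong\mu_V .$$

*Proof.* The ring $\mathbb Z[\frac12]G=\prod\mathfrak M_V$ is a maximal order. By (T2), (T3) and localization, $\mathcal C(G)$ is the sum of the groups $\pi_2\,\mathrm{cofib}(K(\mathfrak M_V)\to K(\hat A_V))$.

The map $\pi_1K(\mathfrak M_V)\to\pi_1K(\hat A_V)$ is injective. Indeed, $SK_1(\mathfrak M_V)=0$ [O1, Chapter 4], and Leopoldt's conjecture holds for abelian fields [Br].

The rest is the known computation of the congruence kernel, due to Moore, Bass–Milnor–Serre, Bak–Rehmann and Merkurjev–Suslin; see [O1, Chapter 4] and [MS]. The reduced norm and the Hilbert symbol give $\pi_2K(\hat A_V)\cong\mu_V$. The image of $K_2(\mathfrak M_V)$ is all of $\mu_V$ if $A_V$ splits at a real place, and is trivial otherwise. ∎

We have $\mathrm{fib}(W\to Y)=\mathrm{cofib}(B\to K(\mathbb S[G]))$, whose $\pi_1$ is $\mathrm{Wh}(G)\otimes\mathbb Z_2$. Proposition 2.1 and the definition of $E$ therefore give exact sequences

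$$\Lambda(G)\xrightarrow{\partial}\pi_1E\to \mathrm{Wh}(G)\otimes\mathbb Z_2\to\pi_0L_{h\mathbb T},\tag{5}$$

$$\pi_3^s(G)\to\mathcal C(G)\xrightarrow{\delta}\pi_1E\xrightarrow{q}\pi_2^s(G)\to0,\tag{6}$$

with $q\partial=\omega$ and $\partial\Gamma=\delta c$.

Only the surjectivity of $q$ needs comment. The image of $\pi_1S$ in $K_1(\mathbb Z_2G)$ is torsion, so it lies in $\pm G^{ab}\times SK_1(\mathbb Z_2G)$ by Wall's theorem [O1, Chapter 7]. By (1) it lifts to $K_1(\mathbb ZG)$, and hence it vanishes in $\pi_1Y$.

By (6), $\pi_1E$ is finite. The last group in (5) is torsion-free, and $SK_1(\mathbb ZG)$ is a 2-group. Consequently

$$SK_1(\mathbb ZG)\cong\operatorname{coker}\partial,\qquad Cl_1(\mathbb ZG)=\text{the image of }\mathcal C(G).\tag{7}$$

We will use the classical vanishing of $SK_1(\mathbb ZG)$ for cyclic and semidihedral $G$ [O1, Chapter 14]. For these groups, both $\partial$ and $c$ are onto.

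## 5. Cyclic and quaternion groups

Let $Z$ be cyclic of order $n\ge4$, identified with $\mu_n$ by a faithful character $\chi$. Define $\psi:\Lambda(Z)\to\mu_n$ by $\psi(x\otimes1)=x$, with $\eta\mapsto-1$, and $\psi(x\otimes h)=1$ for $h\ne1$.

**Lemma 5.1.**

(a) *The map $\Gamma:\pi_2W(Z)\to\Lambda(Z)$ is injective.*

(b) *There is $\sigma:\mathcal C(Z)\to\mu_n$, bijective on $\mathcal C_\chi$ and trivial on the other summands, with $\sigma c=\psi\Gamma$.*

(c) *There is $r_Z:\pi_1E(Z)\to\mu_n$ with $r_Z\partial=\psi$ and $r_Z\delta=\sigma$.*

*Proof.* (a) We show that $\omega$ maps onto $\pi_3^s(Z)$, using the Atiyah–Hirzebruch filtration. By (S3) and linearity, its image contains $\pi_3^s(1)$ and $\eta\pi_2^s(Z)$.

The component of $LBZ_{h\mathbb T}$ belonging to a generator is a $K(\mathbb Z,2)$. Its Gysin sequence shows that the image of $\omega$ surjects onto $H_3(Z)$. The same argument applies to $C_2$, so $\omega$ is onto for $C_2$ by (S2). The only remaining layer is a quotient of $H_2(Z;\mathbb Z/2)$, and this comes from $C_2\le Z$.

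(b) Let $F=\mathbb Q_2(\mu_n)$. For $\xi\in\mu_n$ and a unit $u$ of $F$, local class field theory gives the Artin–Hasse formula $(\xi,u)_n=\xi^{\pm(Nu-1)/n}$. Here $Nu\in1+n\mathbb Z_2$ is the norm to $\mathbb Q_2$. Expanding the exponential gives

$$(Nu-1)/n\equiv(1+n/2)\cdot\tfrac1n\mathrm{Tr}\log u\pmod n .$$

So we can choose the isomorphism $\sigma:\pi_2K(F)\to\mu_n$ with $\sigma\{\xi,u\}=\xi^{\frac1n\mathrm{Tr}\log u}$. These symbols generate, since the norm maps the units onto $1+n\mathbb Z_2$. Hence $\sigma$ is compatible with the inclusion $\mu_n\subset\mu_{2n}$.

For $b\in\mathbb Q_2Z$, the number $\frac1n\mathrm{Tr}\,\chi(b)$ is the coefficient of $[1]$ in $(1-\Phi/2)b$, as one checks on group elements. By Lemma 2.2, $\sigma c=\psi\Gamma$ therefore holds on all products $x\cdot u$ with $x\in\pi_1^s(Z)$ and $u\in\pi_1W(Z)$.

Let $Z'\supset Z$ be cyclic of order $2n$, with generator $a$. It now suffices to show that every $y\in\pi_2W(Z)$ becomes a sum of such products in $\pi_2W(Z')$. Let $D\subset\Lambda(Z')$ be the span of the elements $x\cdot\Gamma u$. By (a), we must show that $\Gamma y\in D$.

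By exactness, $\Gamma(\pi_1W(Z'))$ is the kernel of $[h]\mapsto h+\eta$. It contains $2[1]$ and $[a^{2j}]-[1]-2j[a]$. Also $2x\otimes a=0$ for all $x\in\pi_1^s(Z')$. Thus $x\otimes h\equiv x\otimes1\pmod D$ for $h\in Z$, and so $\Gamma y\equiv x_0\otimes1$ for some $x_0$. Applying $\omega$ gives $x_0\eta=0$. By (S1), $x_0=2x_1$, and then $x_0\otimes1=x_1\cdot2[1]\in D$.

(c) By (a), $\pi_3^s(Z)\to\pi_2W(Z)$ is zero, so $\delta$ is injective. Suppose $\partial\lambda=0$. Then $\omega\lambda=0$, so $\lambda=\Gamma y$ with $\delta c(y)=0$. Hence $\psi(\lambda)=\sigma c(y)=1$. Since $\partial$ is onto, $r_Z$ exists. Since $c$ is onto, $r_Z\delta=\sigma$. ∎

We next enlarge $S$ by one cell. By (S3), the fibre of the circle transfer restricted to the bottom cell is $\Sigma^{-1}(\mathbb S/\eta)$. By (T1) it maps to $TC(\mathbb S)$, extending $\zeta$. We obtain maps, natural for bisets,

$$S\to S':=\Sigma^{-1}(\mathbb S/\eta)\otimes B\to W.$$

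Put $E'=\mathrm{fib}(S'\to Y)$. The induced map $S'/S=\Sigma B\to\Sigma L_{h\mathbb T}$ is the inclusion of constant loops. Therefore

$$\partial(x\otimes1)\text{ vanishes in }\pi_1E'.\tag{8}$$

We have $\pi_1(\mathbb S/\eta)=0$. The group $\pi_2(\mathbb S/\eta)\cong\mathbb Z_2$ has a generator $v$ of degree 2 on the top cell. Hence $\pi_1S'(G)\cong\mathbb Z_2\oplus H_2(G)$, which is torsion-free for cyclic and quaternion groups. The map $\mathbb S/\eta\to H\mathbb Z$ gives a surjective Hurewicz map $\pi_2S'(G)\to H_3(G)$.

Let $Q$ be generalized quaternion, with central involution $z$. Its non-faithful irreducible representations are real, so $\mathcal C(Q)=\mathbb F_2$.

**Lemma 5.2.** *Let $Z\le Q$ be cyclic of order at least 4.*

(a) *The map $\mathcal C(Z)\to\mathcal C(Q)$ is $w\circ\sigma$.*

(b) *The map $\pi_2S'(Q)\to\mathcal C(Q)$ is the Hurewicz map followed by $H_3(Q)\to H_3(Q)/2=\mathbb F_2$.*

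(c) *If $e\in\mathcal C(Z)$ and $\partial(x\otimes h)$ have the same image in $\pi_1E'(Z)$, then $e$ maps to $\rho(x,h)\in\mathcal C(Q)$.*

*Proof.* (a) The non-faithful summands map to real summands, so they vanish.

If $[Q:Z]=2$, then $\hat A_\chi$ is a maximal subfield of the faithful factor of $\mathbb Q_2Q$. The inclusion followed by the reduced norm is the transfer to the centre. This is onto on the completed $K_2$ of local fields, which proves the formula. The case of subgroups of such a $Z$ follows from the compatibility of $\sigma$ with inclusions.

In the remaining case, $Z$ has order 4 and lies in a proper subgroup $Q_8<Q$. The group $\mathcal C(Q_8)$ is the image of $\mathcal C(Z_0)$, where $Z_0\cong C_4$ is the intersection of $Q_8$ with the cyclic subgroup of index 2 in $Q$. By the previous case it maps to zero.

(b) The kernel of the Hurewicz map is generated by $\pi_2S'(1)$ and the products $g\cdot v$ with $g\in Q$. The first subgroup maps to zero because $\mathcal C(1)=0$. Since $\Gamma(g\cdot v)=2g\otimes1$, part (a) and Lemma 5.1(b) show that $g\cdot v$ maps to $w(g^2)=0$. So the map factors through the cyclic group $H_3(Q)$. It remains to show that it is nonzero.

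Write $Q=\langle a,b\rangle$ with $[Q:\langle a\rangle]=2$. For $g\in\{a,b,ab\}$ we have, in $\pi_2^s(\langle g\rangle)$,

$$\omega(g\otimes1+g\otimes z)=g\cdot z=\tfrac{|g|}{2}\,g\eta=0.$$

So $g\otimes1+g\otimes z=\Gamma y_g$ for some $y_g\in\pi_2W(\langle g\rangle)$, and $y_g$ maps to $w(g)\in\mathcal C(Q)$.

Since $1$ and $z$ are central, $\Gamma$ kills $y_a+y_b-y_{ab}\in\pi_2W(Q)$. This element therefore comes from $\pi_2S(Q)$. Its image in $\mathcal C(Q)$ is $w(a)+w(b)+w(ab)$. This sum is $1+1+1$ for $Q_8$ and $1+0+0$ for larger $Q$, so it is nonzero.

(c) By (b), $\pi_2S'(Z)$ maps to zero in $\mathcal C(Q)$. It is therefore enough to treat one choice of $e$.

Choose $x'\in\pi_1^s(Z)$ with $x'\eta=x(h+\eta)$, and write $x\otimes h-x'\otimes1=\Gamma y$. By (8) we may take $e=c(y)$. Its image is $w\psi(x\otimes h)+w\psi(x'\otimes1)$.

If $[Q:Z]>2$, then $w$ vanishes on $Z$ and there is nothing more to prove. Otherwise $w|_Z$ is the nonzero homomorphism, and $g\cdot h=w(g)w(h)\,a\eta$ for a generator $a$ of $Z$. For $x=g+\epsilon\eta$, the image of $e$ is then

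$$w(g)[h=1]+w(g)w(h)+w(g)+\epsilon w(h)=\rho(x,h).\qquad∎$$

The proof of (b) also shows that $T(Q)\ne0$ in Theorem C.

## 6. Proof of Theorem A

By (7), it suffices to construct an isomorphism $\pi_1E(G)\to M(G)$ that takes $\partial(x\otimes h)$ to $\Psi(x,h)$, and to identify the image of $\mathcal C(G)$.

Let $U_V$ be the biset given by the Roquette datum $f:H\to R$ of $V$. On rational modules it is adjoint to inflation followed by induction. The latter functor is an equivalence from the faithful block of $\mathbb QR$ to the block $A_V$. By Lemma 4.1, for non-real $V$,

$$\mathcal C(G)\xrightarrow{U_V}\mathcal C(R)\to\mathcal C_{V_R}\ \text{ is bijective on }\mathcal C_V\text{ and zero on the other summands.}\tag{9}$$

**Step 1: complex representations.** Here $R$ is cyclic of order at least 4, or semidihedral. Let $Z$ be $R$ in the first case, and its cyclic subgroup of index 2 in the second. Then $V_R$ is induced from a faithful character of $Z$. Define

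$$r_V=r_Z\circ\mathrm{res}^R_Z\circ U_V:\pi_1E(G)\to\mathbb C^\times .$$

Let $(x_k,h_k)$ be the orbit pairs for the composite biset. Lemmas 2.3 and 5.1 give

$$r_V\partial(x\otimes h)=\prod_{k:\,h_k=1}x_k=\det(x\mid V^h).$$

For the second equality, $V$ is monomial and $V^h$ has one basis vector for each $h$-orbit with $h_k=1$. Each cycle of the resulting monomial matrix has determinant $x_k$; compare [BR, §2].

We claim that $r_V$ takes values in $\mu_V$, and that $r_V\delta$ is bijective on $\mathcal C_V$ and trivial on the other summands. For cyclic $R$ this follows from (9) and Lemma 5.1.

For semidihedral $R$, the map $\partial$ is onto. So the values of $r_Z\circ\mathrm{res}$ are products of determinants, which lie in $\mu_V=\{\pm1\}$. Moreover $\mathcal C(R)=\mathcal C_{V_R}$ has order 2. Let $a$ generate $Z$ and let $z$ be its involution. Then $\partial(a\otimes1+a\otimes z)$ lies in $\delta\mathcal C(R)$, and its value is $\det(a\mid V_R)=-1$. With (9), this proves the claim.

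**Step 2: real characters.** The group $\pi_2^s(C_2)$ has basis $\eta^2,a\eta$, where $a$ generates $C_2$. Send both basis elements to $-1$. For $\lambda:G\to C_2$, composition defines $r_\lambda:\pi_2^s(G)\to\{\pm1\}$. Formula (3) for $C_2$ gives

$$r_\lambda\,\omega(x\otimes h)=\det(x\mid\lambda^h).$$

Let $d$ be the rank of $\mathrm{Hom}(G,\pm1)$. By (S1), the $d+1$ real characters in $\mathcal V$ and the Hurewicz map give an isomorphism

$$\pi_2^s(G)\cong\{\pm1\}^{d+1}\oplus H_2(G).$$

**Step 3: quaternionic representations.** Let $U=(U_i)_{i\in I}$ be their bisets, and put

$$P_U=\mathrm{fib}\Big(E'(G)\to S'(G)\xrightarrow{U}\bigoplus_iS'(Q_i)\Big).$$

The spectrum $P_U$ maps to the fibre of $\bigoplus E'(Q_i)\to\bigoplus S'(Q_i)$, and to the fibre of $S'(G)\to\bigoplus S'(Q_i)$. Applying the Hurewicz map to the second fibre, we get

$$\alpha:\pi_1P_U\to\bigoplus_i\mathcal C(Q_i)=\mathbb F_2^I,\qquad\beta:\pi_1P_U\to H_3(\tau).$$

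Let $e\in\pi_1E(G)$. It has finite order and the groups $\pi_1S'(Q_i)$ are torsion-free. So its image in $\pi_1E'(G)$ has a lift $\tilde e\in\pi_1P_U$. Define

$$\Theta(e)=\alpha(\tilde e)+\beta(\tilde e)\in\mathcal H(G).$$

Two lifts differ by an element of $\bigoplus\pi_2S'(Q_i)$. By Lemma 5.2(b), this changes both terms by the same element of $\mathbb F_2^I$. Hence $\Theta$ is a well-defined homomorphism.

The image of $\Theta(e)$ in $H_2(G)$ is the Hurewicz image of $q(e)$. If $e=\delta e_0$ with $e_0\in\mathcal C(G)$, the map $\Sigma^{-1}Y(G)\to P_U$ supplies a lift with $\beta=0$. Thus

$$\Theta\delta(e_0)=(U_ie_0)_i.\tag{10}$$

Now let $e=\partial(x\otimes h)$. It comes from the abelian group $A=\langle g,h\rangle$ if $x=g$, or from $A=\langle h\rangle$ if $x=\eta$. By the double coset formula, $U|_A$ factors as a family of bisets $U'=(U'_k:A\to Z_k)$ followed by inclusions of cyclic subgroups $Z_k$ into the $Q_i$. We may enlarge each $Z_k$ to have order at least 4.

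This factorization gives a map $P_{U'}\to P_U$ compatible with $\alpha$ and $\beta$. Since $\pi_1S'(Z_k)$ is torsion-free, we can choose $\tilde e$ in $\pi_1P_{U'}$.

The term $\beta(\tilde e)$ then comes from the mapping cone of $C_*(BA)\to\bigoplus C_*(BZ_k)$. It lifts $g\wedge h\in H_2(A)$, or $0$ if $x=\eta$. So its image in $\mathcal H(G)$ is $t(x,h)$.

The term $\alpha(\tilde e)$ has components in the groups $\mathcal C(Z_k)$. By Lemma 2.3, their images in $\pi_1E'(Z_k)$ are $U'_ke=\partial(x_k\otimes h_k)$. Lemma 5.2(c) gives

$$\Theta\partial(x\otimes h)=t(x,h)+(\rho_i(x,h))_i .$$

**Step 4: conclusion.** The maps $r_V$, $r_\lambda q$ and $\Theta$ give a diagram with exact rows, by (6) and (2):

$$\begin{array}{ccccccccc}
\pi_3^s(G)&\to&\mathcal C(G)&\to&\pi_1E(G)&\to&\pi_2^s(G)&\to&0\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H_3(G)&\to&\bigoplus_{V\text{ complex}}\mu_V\oplus\mathbb F_2^I&\to&M(G)&\to&\{\pm1\}^{d+1}\oplus H_2(G)&\to&0 .
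\end{array}$$

The left square commutes by Lemma 5.2(b), and because $r_V\delta$ kills the image of $\pi_3^s(G)$. The other squares commute by construction and (10).

The first vertical map is onto by (S1). The second is bijective by Step 1 and (9). The fourth is bijective by Step 2. Hence the third is an isomorphism. It takes $\partial(x\otimes h)$ to $\Psi(x,h)$, and the theorem follows from (7). ∎

## 7. Proof of Theorem B

Cohomology in this section has coefficients in $\mathbb F_2$. We use the following standard calculation.

**(C)** Let $\tilde G\to G$ be the central extension defined by linearly independent classes $e_1,\dots,e_m\in H^2(G)$. Then the kernel of $H^3(G)\to H^3(\tilde G)$ is spanned by the subspaces $H^1(G)e_j$ and the classes $Sq^1e_j$.

Indeed, in the Hochschild–Serre spectral sequence, $d_2z_j=e_j$. The elements $d_2(z_iz_j)=e_iz_j+e_jz_i$ for $i<j$ are independent. So $E_3^{0,2}$ is spanned by the squares $z_j^2$, and $d_3z_j^2=Sq^1e_j$.

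### 7.1. Six quaternion quotients

Recall that $H^*(Q_8)$ has degree one generators $x,y$ with $x^2+xy+y^2=0$, and that $x^2y$ generates $H^3(Q_8)$. As a function on $Q_8$, $w=x^2+xy+y^2$.

**Lemma 7.1.** *There is a finite 2-group $G_0$ with surjections $f_1,\dots,f_6:G_0\to Q_8$, having distinct kernels, such that:*

(i) *$\sum_jw(f_j(g))=0$ for all $g\in G_0$;*

(ii) *the class $\gamma=\sum_jf_j^*(x^2y)$ is nonzero and lies in the image of $Sq^1$.*

*Proof.* Take coordinates $s,d_1,d_2,y_1,y_2,y_3$ on $\mathbb F_2^6$. Put

$$d_3=d_1+d_2,\qquad x_i=s+d_i,\qquad w_i=x_i^2+x_iy_i+y_i^2\quad(i=1,2,3).$$

Let $G_0$ be the central extension defined by $sd_1,sd_2,w_1,w_2,w_3$.

Consider the six maps $(x_i,y_i)$ and $(x_i,y_i+s)$ to $\mathbb F_2^2$. They pull the extension class of $Q_8$ back to $w_i$ and $w_i+sd_i$. So they lift to surjections $G_0\to Q_8$, with distinct kernels. The six quadratic forms sum to $s(d_1+d_2+d_3)=0$. This proves (i).

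Next, $\gamma=\sum_ix_i^2s=s^3$. We have $Sq^1(sd_i)=(s+d_i)sd_i$ and $Sq^1w_i=x_iw_i+x_i^3$. By (C), the kernel of inflation in degree 3 is the degree 3 part of the ideal

$$(sd_1,\ sd_2,\ s^3+d_i^3,\ w_i\ :\ i=1,2,3).$$

As $w_i$ is monic in $y_i$, the quotient ring is free over

$$\mathbb F_2[s,d_1,d_2]/(sd_1,\ sd_2,\ s^3+d_i^3:\ i=1,2,3).$$

In this ring $s^3\ne0$, because $d_1^3,d_2^3,d_3^3$ are linearly independent polynomials. Finally, on $G_0$ we have $s^3=d_1^3+d_2^3+d_3^3=Sq^1(d_1d_2)$. ∎

### 7.2. Removing commuting pairs

**Lemma 7.2.** *There are a finite 2-group $K_0$ and a class $\kappa_0\in H^2(K_0)$ such that $Sq^1\kappa_0\ne0$ and $\kappa_0(g\wedge h)=0$ for all commuting $g,h$.*

*Proof.* We use the familiar Grunwald–Wang class. Let $K_0=C_8\rtimes Q_8$, where the generators $i,j$ of $Q_8$ act by $-1$ and $5$. The extension is split and both factors have trivial $H_2$. Hence $H^2(K_0;\mathbb Q/\mathbb Z)=H^1(Q_8;\mathbb Z/8)$.

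A crossed homomorphism is given by arbitrary values $\phi(i)\in2\mathbb Z/8$ and $\phi(j)\in4\mathbb Z/8$. Four of these eight are principal. Thus $H_2(K_0)=\mathbb Z/2$.

The nonzero class has $\phi(i)=0$ and $\phi(j)=\phi(ij)=4$. It is principal on every cyclic subgroup $Z\le Q_8$, so it vanishes on every $C_8\rtimes Z$. Every abelian subgroup of $K_0$ lies in one of these subgroups. Hence all classes $g\wedge h$ vanish.

Choose $\kappa_0$ nonzero on $H_2(K_0)$. The generator of $H_2(K_0)$ is the Bockstein of a class in $H_3(K_0;\mathbb F_2)$, so $Sq^1\kappa_0\neq0$. ∎

**Lemma 7.3.** *For every finite 2-group $G_0$ there is a surjection of finite 2-groups $G\to G_0$ that is injective on $H^3$ and takes every abelian subgroup to a cyclic group.*

*Proof.* We prove the following claim. Given $P\le G_0$ and $b\in H^2(P)$, there is a surjection $G\to G_0$, injective on $H^3$, such that $b(g\wedge h)=0$ for all commuting $g,h$ in the preimage of $P$.

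The lemma follows by applying the claim successively to the preimages of the noncyclic abelian subgroups $A\le G_0$. Each time, take $b$ inflated from a class on $A$ that is nonzero on some $g\wedge h$.

Put $K=K_0\times K_0$ and $\kappa=\kappa_0\otimes1+1\otimes\kappa_0$. Let $\Omega=G_0/P$, and put

$$G_1=K^\Omega\rtimes G_0,\qquad P_1=K^\Omega\rtimes P .$$

The base coordinate gives a homomorphism $P_1\to K$. By Shapiro's lemma,

$$e=b+\kappa\in H^2(P_1)=H^2(G_1;\mathbb F_2[\Omega])$$

defines an extension $G\to G_1$. The class $e$ vanishes on the preimage of $P_1$. So $b(g\wedge h)=\kappa(g\wedge h)=0$ there.

It remains to prove injectivity on $H^3$. Over $K^\Omega$ the extension is central, with independent classes $\kappa_o$ for $o\in\Omega$. As in (C), $E_3^{0,2}$ consists of squares. By invariance it is spanned by $(\sum_oz_o)^2$. The differential on $E_2^{1,1}=H^1(P_1)$ is the product with the extension class. So any $\theta\in H^3(G_0)$ that vanishes on $G$ satisfies

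$$\theta=\mathrm{cor}(xe)+\epsilon\,Sq^1\mathrm{cor}(e)\quad\text{in }H^3(G_1),\tag{11}$$

for some $x\in H^1(P_1)$ and $\epsilon\in\mathbb F_2$. Here $\mathrm{cor}$ is corestriction from $P_1$.

Restrict (11) to $K^\Omega$. This gives

$$0=\sum_ox_o\kappa_o+\epsilon\sum_oSq^1\kappa_o,$$

where the $x_o$ are the conjugates of $x|_{K^\Omega}$. Use the Künneth decomposition of $K^\Omega$ into copies of $K_0$. Any one copy differs from at least one of the two copies carrying $\kappa_o$. So the components of type $H^1\otimes H^2$ show that every $x_o$ is zero. Then $\epsilon=0$, since $Sq^1\kappa_0\ne0$.

Thus $x$ is inflated from $P$, and $\mathrm{cor}(x\kappa)=\theta+\mathrm{cor}(xb)$ is inflated from $G_0$. Restrict this class to $K\times P$, where $K$ is the base coordinate. In the double coset formula, the identity coset contributes $\kappa\otimes x$. The other cosets contribute zero, because their copies of $\kappa$ are pulled back from other coordinates. Hence $\kappa\otimes x$ is inflated from $P$. This forces $x=0$, and so $\theta=0$. ∎

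### 7.3. The example

Take $G_0$ from Lemma 7.1 and $G\to G_0$ from Lemma 7.3. The six maps $G\to Q_8$ give distinct quaternionic representations with rational characters. Use these maps as their Roquette data. Let $\varphi:\mathbb F_2^I\to\mathbb F_2$ be the sum of the corresponding six coordinates.

**The map $\varphi$ descends to $Cl_1(\mathbb ZG)$.** Let $\tau_0=(f_j):C_*(BG_0)\to C_*(BQ_8)^6$. Let $\mathcal H_0$ be the quotient of $H_3(\tau_0)$ by the image of the kernel of the sum map $H_3(Q_8)^6\to\mathbb F_2$. The sequence

$$H_3(G_0)\xrightarrow{\gamma}\mathbb F_2\to\mathcal H_0$$

is exact. Since $\gamma$ is in the image of $Sq^1$, it vanishes on integral homology. So $\mathbb F_2$ embeds in $\mathcal H_0$.

The natural map $M(G)\to\mathcal H(G)\to\mathcal H_0$ restricts to $\varphi$ on $\mathbb F_2^I$. We check that it kills every $\Psi(x,h)$. A commuting pair in $G$ maps into a cyclic subgroup $\langle a\rangle\le G_0$. Its torus bounds in $B\langle a\rangle$, so $t(x,h)$ maps to zero. Moreover

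$$\rho\big(\pm f_j(a)^m,\,f_j(a)^n\big)$$

equals $w(f_j(a))$ times a number that depends only on $m$, $n$ and the sign. The sum over $j$ therefore vanishes by Lemma 7.1(i).

By Theorem A we obtain a homomorphism $SK_1(\mathbb ZG)\to\mathcal H_0$. It maps $Cl_1(\mathbb ZG)$ into $\mathbb F_2$ and induces $\varphi$.

**There is no retraction.** Suppose that (1) splits. Composing with a retraction onto $Cl_1(\mathbb ZG)$ gives a homomorphism

$$H_3(\tau)\to\mathcal H(G)\to SK_1(\mathbb ZG)\to Cl_1(\mathbb ZG)\to\mathbb F_2$$

that restricts to $\varphi$ on $\bigoplus_iH_3(Q_i)$. By the universal coefficient theorem, it comes from a class in $H^3(\tau;\mathbb F_2)$.

Since $H_2(Q_i)=0$, the restriction of this class to $\bigoplus_iH^3(Q_i)$ is determined by $\varphi$. It is $x^2y$ in our six coordinates and zero in the others. The exact sequence of the mapping cone then shows that $\gamma$ vanishes in $H^3(G)$. This contradicts Lemmas 7.1(ii) and 7.3. Hence (1) does not split. ∎
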